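\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Prob}{\operatorname{Prob}}

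\begin{document}

\title[Stability of direct images]{Stability of direct images under coverings of curves with small ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective curve of genus $g\ge 2$ and let $\pi:Y\to X$ be a covering of degree $n$ whose ramification divisor has degree $b$. Beauville conjectured that the direct image of a general vector bundle on $Y$ is stable. We prove the conjecture for bundles of rank $r$ and arbitrary degree, and for every covering with $b+1\le c\,n/\log^4(rn)$, where $c>0$ depends only on $X$. No generality is required of $X$ or of $\pi$. We also show that, in this range, all the Segre invariants of the direct image have the largest possible order of magnitude, up to a factor $\log^4(rn)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\pi:Y\to X$ be a finite morphism of degree $n$ between smooth connected complex projective curves, and assume that $X$ has genus $g\ge 2$. Taking direct images is one of the few general ways of producing vector bundles of high rank on $X$. Beauville, Narasimhan and Ramanan showed in \cite{BNR} that a general vector bundle on $X$ is the direct image of a line bundle under a suitable covering. Much less is known when the covering is given in advance. Beauville conjectured in \cite{B1} (see also \cite{B2}) that, for every $\pi$, the direct image $\pi_*V$ of a general vector bundle $V$ on $Y$ is stable.

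In \cite{B1} the conjecture is proved for \'etale coverings, for coverings whose degree is small with respect to $g$, and for line bundles whose Euler characteristic is small in absolute value. Mehta and Pauly studied the analogous problem for the Frobenius morphism in \cite{MP}. In \cite{CLV1}, Coskun, Larson and Vogt proved the conjecture for a general member of any component of a Hurwitz space of coverings of $X$. Their proof is by degeneration, so it does not apply to a prescribed covering, and their survey \cite{CLV2} records the original conjecture as open. For an \'etale covering, the pull-back of $\pi_*V$ to the Galois closure splits, and this settles the matter. The splitting is lost as soon as $\pi$ ramifies.

The aim of this paper is to prove the conjecture for all coverings whose ramification is a little less than linear in the degree. Let $b$ be the degree of the ramification divisor of $\pi$. We will find a constant $c>0$, depending only on $X$, such that $\pi_*V$ is stable for a general $V$ of rank $r$ and any degree whenever
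\[ b+1\le \frac{c\,n}{\log^4(rn)}. \]
The branch points and the monodromy are arbitrary. In fact we will see that the $k$-th Segre invariant of $\pi_*V$ is at least $c\,k(rn-k)/\log^4(rn)$, whereas by a theorem of Mukai and Sakai it cannot exceed $g\,k(rn-k)$. This is much stronger than stability even for \'etale coverings. We do not prove the conjecture for coverings with larger ramification.

\vskip 2mm The paper is organized as follows. In section 2, we put random phases on the edges of a graph with $n$ vertices, and we prove that the resulting monomial matrices are far from having a model of dimension $n/2$ (Theorem \ref{random}). The main step is a lower bound for the spectrum of a magnetic Laplacian on pairs of vertices. It belongs to the family of Lifshitz tail estimates; for random magnetic fields in the plane see Nakamura \cite{Na}, and see Erd\H{o}s and Hasler \cite{EH} for the use of derivatives of a trace with respect to the field. In section 3, we use the Narasimhan--Seshadri theorem to show that a subbundle of $\pi_*L$ of large slope gives such a model, once the holonomy of the line bundle $L$ has been corrected by the flux of a potential. We then prove that there are few possible corrections. In the last section, we compare the two estimates and obtain the results on stability (Theorem \ref{main} and Corollary \ref{higher}).

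\vskip 2mm \noindent {\bf Notation:} We work over $\CC$, and curves are smooth, connected and projective. The slope of a vector bundle $F$ is $\mu(F)=\deg F/\rk F$. By Riemann--Roch, $\deg\pi_*L=\deg L-b/2$ for any line bundle $L$ on $Y$. For $x\in\RR$ we put $\ee(x)=\exp(\sqrt{-1}\,x)$. Vectors have the Euclidean norm, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm of a matrix. The letter $C$ stands for a positive constant which may change from line to line. It depends only on $g$ in section 2, and only on $X$ afterwards.

\section{Random phases on a finite graph}

This section contains the probabilistic part of the proof and involves no geometry. We fix $g\ge2$ and a word $\omega$ of length $4g$ in $2g$ letters and their inverses. Later $\omega$ will be the boundary word of a fundamental polygon of $X$.

\begin{definition}\label{system}
A {\bf system} is a finite set $\Omega$ together with $2g$ permutations $i\mapsto si$, $1\le s\le 2g$. Its graph has vertex set $\Omega$ and edge set $\sE=\{1,\dots,2g\}\times\Omega$, the edge $(s,i)$ going from $i$ to $si$. Its {\bf orbits} are the connected components of this graph. We denote by $\cH\subset\RR^{\sE}$ the space of functions $a$ such that, for every $i\in\Omega$,
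\begin{itemize}
\item[(H1)] $\sum_s\big(a(s,i)-a(s,s^{-1}i)\big)=0$;
\item[(H2)] the signed sum of $a$ along the path which starts at $i$ and follows the word $\omega$ is zero.
\end{itemize}
If $|\Omega|=n\ge 2$ and $\theta\in\RR^{\sE}$, we put $k=\lfloor n/2\rfloor$ and
\[ \Phi(\theta)=\min\Big(\sum_{(s,i)\in\sE}\big\|h_{si}-\ee(\theta(s,i))\,U_sh_i\big\|^2\Big)^{1/2}, \]
where the minimum is taken over all unitary matrices $U_s\in U(k)$ and all unit vectors $h_i\in\CC^k$.
\end{definition}

Since the $h_i$ are unit vectors, $\Phi$ is a $1$-Lipschitz function of $\theta$. To bound it from below we will get rid of the unknown matrices $U_s$ by passing to pairs of vertices.

\begin{notation}
Let $\Omega^{(2)}$ be the set of ordered pairs of distinct elements of $\Omega$, on which the permutations act diagonally. On $\ell^2(\Omega^{(2)})$ we consider the unitary operators
\[ (W_sf)(i,j)=\ee\big(\theta(s,i)-\theta(s,j)\big)f(si,sj). \]
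We put $D_s=W_s-1$ and $\Delta_\theta=\sum_sD_s^*D_s$, and we denote by $\lambda(\theta)$ the least eigenvalue of $\Delta_\theta$. Let $\Pi$ be the orthogonal projection of $\RR^{\sE}$ onto $\cH$, and let $\delta_{s,i}$ be the standard basis of $\RR^{\sE}$. We define
\[ K_s(i,j)=\|\Pi(\delta_{s,i}-\delta_{s,j})\|^2\le 2,\qquad K=\sum_sK_s, \]
and we regard these functions as multiplication operators. For a subset $S$ of $\Omega$ or of $\Omega^{(2)}$ we write $|\partial S|=\sum_s|sS\,\triangle\, S|$.
\end{notation}

The next lemma is the place where $g\ge2$ is needed. It rests on a dimension count over almost invariant sets, in the spirit of \cite{CG}.

\begin{lemma}\label{K}
There is $\kappa>0$, depending only on $g$, such that for every system, every $\theta$ and every unit vector $f$ with $\langle\Delta_\theta f,f\rangle\le\kappa$, we have $\langle Kf,f\rangle\ge\kappa$.
\end{lemma}

\begin{proof}
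We identify $\RR^{\sE}$ with $\RR^{2g}\otimes\RR^\Omega$ and denote by $\epsilon_s$ the standard basis of $\RR^{2g}$. A word in the permutations and their inverses is called short if it has length at most $4g$.

\vskip 2mm\noindent{\bf Claim 1:} Let $\xi_1,\dots,\xi_l$ be an orthonormal basis of a subspace $U\subset\RR^\Omega$. Assume that all but $m$ of these vectors are sent into $U$ by every short word. Then
\[ \sum_{s}\sum_{x=1}^l\|\Pi(\epsilon_s\otimes\xi_x)\|^2\ge(2g-2)l-2gm. \]

\noindent{\bf Proof of Claim 1:} By (H1) and (H2), $\cH$ is the kernel of a map $\RR^{2g}\otimes\RR^\Omega\to\RR^2\otimes\RR^\Omega$ whose entries are linear combinations of short words. If $U'$ is spanned by the $l-m$ non-exceptional vectors, this map sends $\RR^{2g}\otimes U'$ into $\RR^2\otimes U$. Hence $\cH\cap(\RR^{2g}\otimes U)$ has dimension at least $2g(l-m)-2l$. The sum in the statement is the trace of the compression of $\Pi$ to $\RR^{2g}\otimes U$, so it is at least this dimension. This proves Claim 1.

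\vskip 2mm
Suppose that $\langle\Delta_\theta f,f\rangle\le\kappa$ and $\langle Kf,f\rangle<\kappa$. The level sets $S_u=\{|f|^2>u\}$ satisfy $\int_0^\infty|S_u|\,du=1$ and
\[ \int_0^\infty\Big(\sum_{S_u}K+|\partial S_u|\Big)du\le\langle Kf,f\rangle+2\sum_s\|D_sf\|\le\kappa+2\sqrt{2g\kappa}. \]
Write $\zeta^4$ for the right hand side, so that $\zeta$ is small if $\kappa$ is small. There is a non-empty set $S\subset\Omega^{(2)}$ such that
\begin{equation}\label{folner}
\sum_SK+|\partial S|\le\zeta^4|S|.
\end{equation}
We say that two distinct elements $i,j$ of $\Omega$ are partners if $K(i,j)\le\zeta^2$. By (\ref{folner}), all but $\zeta^2|S|$ of the pairs in $S$ consist of partners.

\vskip 2mm\noindent{\bf Claim 2:} For all but $C\zeta|S|$ of the pairs $(i,j)\in S$, each of $i$ and $j$ is the only partner of the other.

\vskip 2mm\noindent{\bf Proof of Claim 2:} Put $\tau(i)=\sum_s\|\Pi\delta_{s,i}\|^2\le 2g$. Claim 1, applied to coordinate vectors, gives $\sum_{i\in I}\tau(i)\ge(2g-2)|I|-C|\partial I|$ for every $I\subset\Omega$. Let $I_m$ be the set of those $i$ which are the first entry of at least $m$ pairs of $S$. Then $\sum_{m\ge1}|I_m|=|S|$ and $\sum_{m\ge 1}|\partial I_m|\le|\partial S|$. Since $2g-2\ge g$, we get
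\begin{equation}\label{tau}
\sum_{(i,j)\in S}\tau(i)\ge(g-C\zeta^4)|S|.
\end{equation}
On the other hand, suppose that $i$ has $m-1$ distinct partners $j_1,\dots,j_{m-1}$. The average of $\delta_{s,i},\delta_{s,j_1},\dots,\delta_{s,j_{m-1}}$ has norm $m^{-1/2}$, and its projection to $\cH$ is within $\zeta$ of $\Pi\delta_{s,i}$. Thus $\tau(i)\le 2g/m+C\zeta$. In particular $\tau(i)\le g+C\zeta$ if $i$ has a partner, and $\tau(i)\le 2g/3+C\zeta$ if it has two. Comparing with (\ref{tau}), we see that $i$ has more than one partner for at most $C\zeta|S|$ of the pairs $(i,j)\in S$. The same argument applies to the second entry, which proves Claim 2.

\vskip 2mm
Let $S'\subset S$ be the set of pairs with the property in Claim 2. Distinct unordered pairs coming from $S'$ are disjoint. Hence the vectors $(e_i-e_j)/\sqrt2\in\RR^\Omega$, one for each such unordered pair, are orthonormal. There are at least $|S'|/2$ of them. Since $|\partial S'|\le C\zeta|S|$, all but $C\zeta|S|$ of them are sent into their span by every short word. Claim 1 now gives
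\[ \tfrac12\sum_SK\ge(g-1)|S'|-C\zeta|S|\ge(1-C\zeta)|S|, \]
which contradicts (\ref{folner}) if $\kappa$ is small enough.
\end{proof}

\begin{proposition}\label{gap}
There are $\gamma>0$ and $n_0$, depending only on $g$, with the following property. Let $n\ge n_0$ and let $\Omega$ be a non-empty system with at most $n$ elements, all of whose orbits have at least $\log^2n$ elements. Let $\alpha$ be a standard Gaussian vector in $\cH$. Then, for every $\theta\in\RR^{\sE}$,
\[ \Prob\Big(\lambda(\theta+\alpha)\ge\frac{\gamma^2}{2\log^2n}\Big)\ge\frac12. \]
\end{proposition}

\begin{proof}
We will choose $\gamma$ small and then $n_0$ large. Put
\[ \varepsilon=\frac{\gamma^2}{\log^2n},\qquad\beta=\frac{10\log n}{\varepsilon},\qquad Z(\theta)=\tr e^{-\beta\Delta_\theta}. \]
Let $\cL=\sum_a\partial_a^2$, where $a$ runs over an orthonormal basis of $\cH$. We are going to prove that
\begin{equation}\label{drift}
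\cL Z\le-\kappa\beta Z+C\beta^2n^{-8}.
\end{equation}

Fix $\theta$, write $\Delta=\Delta_\theta$, and let $f_p$ be an orthonormal basis of eigenvectors of $\Delta$, with eigenvalues $\lambda_p\in[0,8g]$. Let $R_i$ (resp. $R'_i$) be the projection onto the functions supported on the pairs with first (resp. second) entry $i$. For $a\in\cH$ put $B_s=\sum_ia(s,i)(R_i-R'_i)$. Then $\partial_aW_s=\sqrt{-1}\,B_sW_s$, and (H1) gives $\sum_s(B_s-W_s^*B_sW_s)=0$. As $\Delta=\sum_s(2-W_s-W_s^*)$, it follows that
\begin{equation}\label{der}
\begin{aligned}
\partial_a\Delta&=-\sqrt{-1}\sum_s(1+W_s^*)B_sD_s,\\
\partial_a^2\Delta&=\sum_s(B_s^2W_s+W_s^*B_s^2).
\end{aligned}
\end{equation}
Set $k_p=\sum_a\langle(\partial_a^2\Delta)f_p,f_p\rangle$ and $J_{pq}=\sum_a|\langle(\partial_a\Delta)f_p,f_q\rangle|^2=J_{qp}$. Duhamel's formula gives
\begin{equation}\label{duhamel}
\cL Z=-\beta\sum_pe^{-\beta\lambda_p}k_p+\beta\sum_{p,q}\frac{e^{-\beta\lambda_p}-e^{-\beta\lambda_q}}{\lambda_q-\lambda_p}\,J_{pq},
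\end{equation}
where the quotient means $\beta e^{-\beta\lambda_p}$ if $\lambda_p=\lambda_q$. Since $\sum_aB_s^2=K_s$, we have $k_p=2\operatorname{Re}\sum_s\langle K_sW_sf_p,f_p\rangle$. Therefore
\begin{equation}\label{kp}
k_p\ge2\langle Kf_p,f_p\rangle-C\sqrt{\lambda_p}.
\end{equation}

\vskip 2mm\noindent{\bf Claim:} For every $p$ and every $\Lambda\ge2/\beta$, we have $\sum_{\lambda_q\le\Lambda}J_{pq}\le C\lambda_p\sqrt\Lambda$.

\vskip 2mm\noindent{\bf Proof of the Claim:} Let $P$ be the spectral projection of $\Delta$ for the interval $[0,\Lambda]$. We first show that, in operator norm,
\begin{equation}\label{row}
\|PR_i\|^2\le6\sqrt\Lambda,\qquad\|PR'_i\|^2\le6\sqrt\Lambda.
\end{equation}
We may assume $\Lambda\le1$. Let $f$ be a unit vector in the image of $P$ and put $x_j=\|R_jf\|$. We have $|x_{sj}-x_j|\le\|R_jD_sf\|$, so $\sum_{s,j}|x_{sj}-x_j|^2\le\Lambda$. The integer $m=\lceil\Lambda^{-1/2}\rceil$ is at most $\log^2n$ if $n_0$ is large. Hence $i$ lies in a connected set of $m$ vertices. One of them satisfies $x_j^2\le1/m$, and it is joined to $i$ by a simple path with fewer than $m$ edges. Thus $x_i\le m^{-1/2}+(m\Lambda)^{1/2}$. This gives the first inequality in (\ref{row}), and the second is proved in the same way.

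By (\ref{der}) and Bessel's inequality,
\[ J_{pq}\le\sum_{s,i}\big|\big\langle(1+W_s^*)(R_i-R'_i)D_sf_p,\,f_q\big\rangle\big|^2. \]
Notice that $W_s^*R_i=R_{si}W_s^*$ and $W_s^*R'_i=R'_{si}W_s^*$. Summing over $q$ and using (\ref{row}), we obtain
\[ \sum_{\lambda_q\le\Lambda}J_{pq}\le C\sqrt\Lambda\sum_{s,i}\big(\|R_iD_sf_p\|^2+\|R'_iD_sf_p\|^2\big)=2C\lambda_p\sqrt\Lambda, \]
which proves the Claim.

\vskip 2mm
The double sum in (\ref{duhamel}) is at most twice its part with $\lambda_q\ge\lambda_p$. There the quotient is at most $e^{-\beta\lambda_p}\min\{\beta,(\lambda_q-\lambda_p)^{-1}\}$. Put $\Lambda_p=2\max\{\lambda_p,1/\beta\}$. We apply the Claim to the range $\lambda_q\le\Lambda_p$ and to each range $2^j\Lambda_p<\lambda_q\le2^{j+1}\Lambda_p$, $j\ge 0$, where $\lambda_q-\lambda_p\ge2^{j-1}\Lambda_p$. This gives
\[ \sum_{\lambda_q\ge\lambda_p}\min\Big\{\beta,\frac1{\lambda_q-\lambda_p}\Big\}J_{pq}\le C\beta\lambda_p\Lambda_p^{1/2}+C\lambda_p\Lambda_p^{-1/2}\le C\beta\lambda_p\Lambda_p^{1/2}, \]
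and hence
\[ \cL Z\le\beta\sum_pe^{-\beta\lambda_p}\big(-k_p+C\beta\lambda_p\Lambda_p^{1/2}\big). \]
We have $1/\beta\le\varepsilon$ and $\beta\varepsilon^{3/2}=10\gamma$. So, if $\gamma$ is small and $\lambda_p\le\varepsilon$, Lemma \ref{K} and (\ref{kp}) show that the bracket is at most $-2\kappa+C\gamma\le-\kappa$. For the remaining indices, of which there are at most $n^2$, the bracket is at most $C\beta$ and $e^{-\beta\lambda_p}\le n^{-10}$. This proves (\ref{drift}).

Finally, let $z(u)$ be the expectation of $Z(\theta+\sqrt u\,\alpha)$. By the heat equation and (\ref{drift}), $z'\le-\frac12\kappa\beta z+C\beta^2n^{-8}$. Since $z(0)\le n^2$, we get $z(1)\le n^2e^{-\kappa\beta/2}+C\beta n^{-8}$. If $\lambda(\theta+\alpha)<\varepsilon/2$, then $Z(\theta+\alpha)>n^{-5}$. By Markov's inequality this has probability at most $n^5z(1)$, which is less than $1/2$ for $n$ large.
\end{proof}

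We can now prove the main result of this section.

\begin{theorem}\label{random}
There are $c_1>0$ and $n_1$, depending only on $g$, with the following property. Let $\Omega$ be a system with $n\ge n_1$ elements and at most $n/(10\log^2n)$ orbits. Let $\alpha$ be a standard Gaussian vector in $\cH$ and put $\rho=c_1\sqrt n/\log n$. Then, for every $\theta\in\RR^{\sE}$,
\[ \Prob\big(\Phi(\theta+\alpha)\le2\rho\big)\le\exp(-2\rho^2). \]
\end{theorem}

\begin{proof}
Let $\Omega'$ be the union of the orbits with at least $\log^2n$ elements. It has $n'\ge9n/10$ elements. The space $\cH$ is the orthogonal sum of the corresponding spaces for the orbits, so the restriction of $\alpha$ is a standard Gaussian vector for the system $\Omega'$. We claim that, for every $\theta$,
\begin{equation}\label{phila}
\Phi(\theta)^2\ge\frac n9\,\lambda'(\theta),
\end{equation}
where $\lambda'$ is the least eigenvalue computed on $\Omega'$.

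Take $U_s$ and $h_i$ realizing $\Phi(\theta)$. Define $H:\CC^{\Omega'}\to\CC^k$ by $He_i=h_i$, and unitary operators $M_s$ on $\CC^{\Omega'}$ by $M_se_i=\ee(-\theta(s,i))e_{si}$. Then $\sum_s\|HM_s-U_sH\|_2^2\le\Phi(\theta)^2$. For a matrix $T$ write $|T|=(T^*T)^{1/2}$. The Araki--Yamagami inequality \cite{AY} states that $\|\,|T|-|T'|\,\|_2\le\sqrt2\,\|T-T'\|_2$. Thus $A=|H|$ satisfies
\[ \sum_s\|M_s^*AM_s-A\|_2^2\le2\Phi(\theta)^2. \]
The $(i,j)$ entry of $M_s^*AM_s$ is $\ee(\theta(s,i)-\theta(s,j))A_{si,sj}$. So the left hand side is at least $\lambda'(\theta)\sum_{i\ne j}|A_{ij}|^2$. Now $A$ is positive semidefinite of rank at most $k\le5n'/9$, and its columns are unit vectors. Hence
\[ \sum_iA_{ii}^2\le\tr A\le\sqrt{kn'}\le\tfrac34n'. \]
Therefore $\sum_{i\ne j}|A_{ij}|^2\ge n'/4$, and (\ref{phila}) follows.

By (\ref{phila}) and Proposition \ref{gap}, we can choose $c_1$ so that $\Phi(\theta+\alpha)\ge4\rho$ with probability at least $1/2$. A $1$-Lipschitz function of a standard Gaussian vector lies at least $u$ below a median with probability at most $\exp(-u^2/2)$ (see \cite{Le}). Taking $u=2\rho$ finishes the proof.
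\end{proof}

\section{Construction of the discrete model}

In this section we attach a system to the covering $\pi$, and we show that a non-zero map $\pi^*F\to L$ produces a point where $\Phi$ is small.

We begin with some choices which depend only on $X$. Take a point $p\in X$ and a standard family of loops $\gamma_1,\dots,\gamma_{2g}$ in $X\setminus\{p\}$, based at a point $x_0$, which cut $X$ into a polygon with boundary word $\omega$. Let $q:\DD\to X\setminus\{p\}$ be the universal covering by the unit disc. Choose $z_0$ over $x_0$ and let $z_s$ be the end point of the lift of $\gamma_s$ starting at $z_0$. Choose concentric open discs
\[ \DD_1\Subset\DD_2\Subset\DD_3\Subset\DD \]
such that $\DD_1$ contains these $2g$ lifts. Only finitely many deck transformations $T$ of $q$ satisfy $T\DD_3\cap\DD_3\ne\emptyset$. In particular the fibres of $q|_{\DD_3}$ have at most $C$ points.

Now let $\pi:Y\to X$ have degree $n\ge2$ and ramification divisor of degree $b$. After a small isotopy, we may assume that the loops avoid the branch points and that their lifts still lie in $\DD_1$. No constant below depends on this isotopy. Lifting the loops to $Y$ makes $\Omega=\pi^{-1}(x_0)$ into a system, whose graph is $\Gamma=\pi^{-1}(\bigcup_s\gamma_s)$.

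\begin{definition}
An element $i\in\Omega$ is {\bf regular} if there is a holomorphic map $q_i:\DD_3\to Y$ with $\pi\circ q_i=q$ and $q_i(z_0)=i$.
\end{definition}

The maps $q_i$ are local isomorphisms and $q_i(z_s)=si$. They correspond to the components of degree one of $\DD_3\times_XY\to\DD_3$, so $q_i(z)\ne q_j(z)$ for $i\ne j$. Hence a point of $Y$ is of the form $q_i(z)$ for at most $C$ pairs $(i,z)$.

\begin{lemma}\label{top}
\begin{itemize}
\item[(i)] At most $Cb$ elements of $\Omega$ are not regular.
\item[(ii)] The system $\Omega$ has at most $b+1$ orbits.
\item[(iii)] For any $\alpha\in\cH$ there are a flat unitary line bundle $N_\alpha$ on $Y$, and unit vectors in its fibres over $\Omega$, for which parallel transport along the edge $(s,i)$ is multiplication by $\ee(\alpha(s,i))$.
\end{itemize}
\end{lemma}

\begin{proof}
A connected branched covering of a disc of degree $m$ has total ramification at least $m-1$. The covering $\DD_3\times_XY\to\DD_3$ has total ramification at most $Cb$, which gives (i).

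Pull $\pi$ back to the polygon. A component of degree $m$ is attached to at most $m$ components of $\Gamma$. Since $Y$ is connected, $\Gamma$ has at most $1+\sum(m-1)\le1+b$ components. This is (ii).

The kernel of $H_1(\Gamma,\RR)\to H_1(Y,\RR)$ is spanned by the boundaries of the components lying over the polygon. Each of these is a sum of lifts of $\omega$, so $\alpha$ vanishes on it by (H2). Thus the class of $\alpha$ in $H^1(\Gamma,\RR)$ extends to $Y$, and its exponential defines $N_\alpha$. This proves (iii).
\end{proof}

We normalize $dd^c$ so that $dd^c\log|z|$ is the unit mass at the origin, and we write $dA$ for Lebesgue measure on $\DD$. It is essential that the constant in the next lemma does not depend on $k$.

\begin{lemma}\label{local}
There are smooth real functions $\eta_1,\dots,\eta_{2g}$, compactly supported in $\DD_2$, with $\int\eta_s\,dA=0$ and $|\eta_s|\le C$, which have the following property. Let $\sigma:\DD_3\to\CC^k$ be a bounded non-zero holomorphic map, let $\varphi=\log\|\sigma\|$, and let $m$ be the mass of $dd^c\varphi$ on $\DD_3$. Let $h(z)$ be unit vectors with $\sigma(z)=\|\sigma(z)\|h(z)$. Then
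\[ \Big\|h(z_s)-\ee\Big(\int\eta_s\varphi\,dA\Big)h(z_0)\Big\|^2\le Cm. \]
\end{lemma}

\begin{proof}
Let $H$ be harmonic on $\DD_3$, with conjugate $\widetilde H$. Then $\widetilde H(z_s)-\widetilde H(z_0)$ is the integral of $H_x\,dy-H_y\,dx$ along the segment $[z_0,z_s]$. On $\DD_1$, the function $H$ equals its convolution with a fixed radial mollifier of small support. Substituting this convolution, we get
\[ \widetilde H(z_s)-\widetilde H(z_0)=\int\eta_sH\,dA, \]
where $\eta_s$ is smooth, independent of $H$, compactly supported in $\DD_2$ and bounded by $C$. Taking $H=1$ shows that $\int\eta_s\,dA=0$.

The left hand side of the required inequality is at most $4$, so we may assume that $m$ is small. By the Riesz decomposition, $\varphi=H+G$, where $H$ is harmonic and $G\le0$ is the Green potential of $dd^c\varphi$ on $\DD_3$. We have $\int|G|\,dA\le Cm$. The holomorphic map $\tau=\exp(-H-\sqrt{-1}\,\widetilde H)\sigma$ has norm $e^G$. Hence
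\[ 0\le1-\|\tau\|^2\le2|G|. \]
The Laplacian of $\|\tau\|^2-1$ is $4\|\tau'\|^2$. Integrating it against a fixed cut-off function gives $\int_{\DD_2}\|\tau'\|^2dA\le Cm$. Thus $\|\tau'\|^2\le Cm$ on $\DD_1$, by the mean value inequality. Moreover $1-\|\tau\|^2\le Cm$ at some point of $\DD_1$. As $m$ is small, it follows that $\|\tau\|\ge1/2$ on $\DD_1$, and that $\tau/\|\tau\|$ varies there by at most $C\sqrt m$. We conclude because $h=\ee(\widetilde H)\,\tau/\|\tau\|$ and $|\int\eta_sG\,dA|\le Cm$.
\end{proof}

\begin{definition}
Fix an integer $d$, a real number $t>0$ and a point $y_0\in\pi^{-1}(p)$. Regarding divisors as measures, we put
\[ \nu_0=d\,[y_0]-\frac{d-t}{n}\,\pi^*[p]. \]
Let $\cP$ be the set of $\varphi\in L^1(Y)$ such that $\nu=dd^c\varphi+\nu_0$ is a positive measure. This measure has mass $t$. The {\bf flux} of $\varphi\in\cP$ is the vector $\psi_\varphi\in\RR^{\sE}$ given by
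\[ \psi_\varphi(s,i)=\int\eta_s\,(\varphi\circ q_i)\,dA \]
if $i$ is regular, and by $\psi_\varphi(s,i)=0$ otherwise.
\end{definition}

\begin{proposition}\label{model}
Let $\alpha\in\cH$ and $L=\cO_Y(dy_0)\otimes N_\alpha$. Suppose that $\Hom(\pi^*F,L)\ne0$ for some stable bundle $F$ on $X$ with $\rk F\le n/2$ and $\mu(F)\ge(d-t)/n$. Then there is $\varphi\in\cP$ such that
\[ \Phi(\alpha+\psi_\varphi)^2\le C(b+t). \]
\end{proposition}

\begin{proof}
By the theorem of Narasimhan and Seshadri \cite{NS}, $F^*$ has a projectively flat Hermitian metric. Multiplying it by a scalar function, we concentrate its curvature at $p$. We obtain a flat metric on $X\setminus\{p\}$ whose norm, in a suitable holomorphic frame near $p$, is $|z|^{\mu(F)}$ times the standard one. We give $\cO_Y(dy_0)$ the metric, singular at $y_0$, for which the function $1$ has norm one. Then $\pi^*F^*\otimes L$ is flat and unitary outside $\pi^{-1}(p)$.

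Let $\sigma$ be a non-zero section of this bundle and put $\varphi=\log\|\sigma\|$. The logarithm of the Euclidean norm of a holomorphic map is subharmonic, so
\[ dd^c\varphi\ge\mu(F)\,\pi^*[p]-d\,[y_0]\ge-\nu_0. \]
Thus $\varphi\in\cP$. Let $\nu=dd^c\varphi+\nu_0$.

Let $U_s$ be the parallel transport of $F^*$ along $\gamma_s$. By Lemma \ref{top} (iii) we can regard each $\sigma(i)$, $i\in\Omega$, as a vector in $F^*_{x_0}$, and then parallel transport along $(s,i)$ is $\ee(\alpha(s,i))U_s$. Choose unit vectors $h_i$ with $\sigma(i)=\|\sigma(i)\|h_i$.

If $i$ is regular, then $\sigma\circ q_i$, written in a flat unitary frame, is a bounded holomorphic map on $\DD_3$. It is non-zero because $Y$ is connected. Lemma \ref{local} gives
\[ \big\|h_{si}-\ee\big(\alpha(s,i)+\psi_\varphi(s,i)\big)U_sh_i\big\|^2\le Cm_i, \]
where $m_i$ is the mass of $q_i^*\nu$ on $\DD_3$. We have $\sum_im_i\le Ct$. If $i$ is not regular, the left hand side is at most $4$, and there are at most $Cb$ such $i$. Since $\rk F\le\lfloor n/2\rfloor$, we may extend the $U_s$ by the identity to $\CC^{\lfloor n/2\rfloor}$, and the result follows.
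\end{proof}

The flux $\psi_\varphi$ need not be small. However, the set of all fluxes does not depend on $\alpha$, and it can be covered by few balls.

\begin{proposition}\label{net}
There is a constant $C_2$, depending only on $X$,  such that the following holds. If $n^{-1/2}\le\delta\le1$ and $t\le\delta n$, then $\{\psi_\varphi\mid\varphi\in\cP\}$ can be covered by at most
\[ \exp\big(C_2(b+1+t/\delta)\log n\big) \]
balls of radius $C_2\,\delta\sqrt n$.
\end{proposition}

\begin{proof}
We may assume that there are regular elements, and in this proof $i$ and $j$ always denote regular elements. Put $Y_i=q_i(\overline{\DD}_2)$. For $\xi\in\RR^{\sE}$, the smooth $2$-form
\[ \Xi=\sum_{s,i}\xi(s,i)\,(q_i)_*(\eta_s\,dA) \]
has integral zero. Let $u_\xi$ be the smooth function on $Y$ with $dd^cu_\xi=\Xi$ and $u_\xi(y_0)=0$. Define $v:Y\to\RR^{\sE}$ by $\langle\xi,v(y)\rangle=u_\xi(y)$. Since $\langle\xi,\psi_\varphi\rangle=\int\varphi\,dd^cu_\xi$, we have
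\[ \psi_\varphi=\int v\,d\nu-\int v\,d\nu_0. \]
So it is enough to cover the set of vectors $\int v\,d\nu$, where $\nu$ is a positive measure of mass $t$.

\vskip 2mm\noindent{\bf Claim 1:} $\sum_i\sup_{\overline{\DD}_2}|\nabla(u_\xi\circ q_i)|^2\le C\|\xi\|^2$.

\vskip 2mm\noindent{\bf Proof of Claim 1:} Put $\xi_i=\sum_s|\xi(s,i)|$ and $E_i=\|\nabla(u_\xi\circ q_i)\|_{L^2(\DD_3)}$. Let $E^2$ be the Dirichlet integral of $u_\xi$ on $Y$. By conformal invariance, $\sum_iE_i^2\le CE^2$. As $\eta_s$ has mean zero, the Poincar\'e inequality on $\DD_3$ gives
\[ E^2=-2\pi\int_Yu_\xi\,\Xi\le C\sum_i\xi_iE_i\le C\|\xi\|E. \]
Hence $\sum_iE_i^2\le C\|\xi\|^2$.

Write $j\sim i$ if the images of $q_i$ and $q_j$ meet. In that case $q_i=q_j\circ T$ on the non-empty connected set $\DD_3\cap T^{-1}\DD_3$, for some deck transformation $T$, and $j$ is determined by $i$ and $T$. Only finitely many $T$ occur. So each $i$ has at most $C$ neighbours, and the Laplacian of $u_\xi\circ q_i$ is bounded on $\DD_3$ by $C\sum_{j\sim i}\xi_j$. The interior gradient estimate for Poisson's equation yields
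\[ \sup_{\overline{\DD}_2}|\nabla(u_\xi\circ q_i)|\le C\Big(E_i+\sum_{j\sim i}\xi_j\Big). \]
Squaring and summing over $i$ proves Claim 1.

\vskip 2mm
By duality, Claim 1 shows that each $v\circ q_i$ is $C$-Lipschitz on $\overline{\DD}_2$. It also shows that
\begin{equation}\label{bessel}
\Big\|\sum_ia_i(w_i-w'_i)\Big\|\le C\Big(\sum_ia_i^2\Big)^{1/2}
\end{equation}
for all real $a_i$ and all $w_i,w'_i$ in the convex hull of $v(Y_i)$.

\vskip 2mm\noindent{\bf Claim 2:} Every $v(y)$ lies in the convex hull of $\bigcup_iv(Y_i)$, and $\|v(y)\|\le C\sqrt n$.

\vskip 2mm\noindent{\bf Proof of Claim 2:} Each $u_\xi$ is harmonic outside $\bigcup_iY_i$, so it attains its maximum on that compact set. This gives the first assertion. For $\xi=\delta_{s,i}$, the function $u_\xi$ attains both its maximum and its minimum on $Y_i$, where its oscillation is at most $C$ by Claim 1. Hence every coordinate of $v(y)$ is bounded by $C$, which proves Claim 2.

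\vskip 2mm
Let $\Sigma_i\subset Y_i$ be the image of a fixed $1/n$-dense subset of $\overline{\DD}_2$ which contains $z_0$ and has at most $Cn^2$ points. By Claim 2 and the Lipschitz bound, $\int v\,d\nu$ is within $Ct/n\le C$ of a vector
\[ \sum_i\nu_iw_i,\qquad\nu_i\ge0,\qquad\sum_i\nu_i=t, \]
with $w_i$ in the convex hull of $v(\Sigma_i)$. Write $\nu_i=\delta l_i+r_i$, where $l_i$ is an integer and $0\le r_i<\delta$. We round this vector in three steps.

First we use Maurey's sampling argument (see \cite{Pi}). For each $i$, take $l_i$ random points $y_{i,x}\in\Sigma_i$ such that $v(y_{i,x})$ has mean $w_i$, all of them independent. The mean square distance from $\delta\sum_{i,x}v(y_{i,x})$ to $\delta\sum_il_iw_i$ is at most $C\delta^2\sum_il_i\le C\delta t\le C\delta^2n$. We fix a choice of points which achieves this bound. We also replace $\sum_ir_iw_i$ by $\sum_ir_iv(i)$. By (\ref{bessel}) this costs at most $C\delta\sqrt n$.

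Second, consider the subgraph of $\Gamma$ spanned by the regular vertices. By Lemma \ref{top} it has at most $C(b+1)$ components. Choose a rooted spanning tree in each of them and place the mass $r_i$ at $i$. Working from the leaves to the roots, let every vertex other than a root keep the largest multiple of $\delta$ not exceeding its current mass, and pass the rest to its parent. The mass crossing any edge $(s,i)$ is less than $\delta$, and both ends of this edge lie in $Y_i$. Applying (\ref{bessel}) once for each $s$, we see that this step costs at most $C\delta\sqrt n$.

Third, we write the mass at each root as a multiple of $\delta$ plus a remainder in $[0,\delta)$, and we round the remainder down to a multiple of $n^{-2}$. By Claim 2 this costs at most $C$ in total.

Altogether we have moved $\int v\,d\nu$ by at most $C\delta\sqrt n$. The resulting vector is determined by a list of at most $t/\delta$ points of $\bigcup_i\Sigma_i$, each carrying the mass $\delta$, and by the remainders at the roots. There are at most $(Cn^3)^{t/\delta}(n^2+1)^{C(b+1)}$ possibilities, as required.
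\end{proof}

\section{Stability of direct images}

We now put the two previous sections together. The first result is a vanishing theorem in which a single line bundle works for all the bundles $F$ at once.

\begin{theorem}\label{vanishing}
Let $X$ be a curve of genus $g\ge2$. There is a constant $c_0>0$ with the following property. Let $\pi:Y\to X$ be a covering of degree $n\ge2$ with ramification divisor of degree $b$, and let $t>0$ satisfy
\[ b+t+1\le\frac{c_0\,n}{\log^4n}. \]
Then, for every integer $d$, there is $L\in\Pic^d(Y)$ such that $\Hom(\pi^*F,L)=0$ for all stable bundles $F$ on $X$ with $\rk F\le n/2$ and $\mu(F)\ge(d-t)/n$.
\end{theorem}

\begin{proof}
If $c_0$ is small, the hypothesis forces $n$ to be as large as we wish. By Lemma \ref{top} (ii), Theorem \ref{random} then applies to the system $\Omega$. Put
\[ \rho=\frac{c_1\sqrt n}{\log n},\qquad\delta=\frac{c_1}{C_2\log n}. \]
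For $n$ large we have $n^{-1/2}\le\delta\le1$ and $t\le\delta n$. By Proposition \ref{net}, there is a finite set $\Psi\subset\RR^{\sE}$ such that every flux $\psi_\varphi$ is within $\rho$ of a point of $\Psi$, and
\[ \log|\Psi|\le C(b+t+1)\log^2n\le\frac{Cc_0\,n}{\log^2n}<2\rho^2, \]
the last inequality holding for $c_0$ small. We apply Theorem \ref{random} to each $\theta\in\Psi$. Since $|\Psi|\exp(-2\rho^2)<1$, there is $\alpha\in\cH$ with $\Phi(\alpha+\theta)>2\rho$ for all $\theta\in\Psi$. As $\Phi$ is $1$-Lipschitz,
\[ \Phi(\alpha+\psi_\varphi)>\rho\quad\mbox{for all }\varphi\in\cP. \]
Take $L=\cO_Y(dy_0)\otimes N_\alpha$. If $\Hom(\pi^*F,L)\ne0$ for some $F$ as in the statement, Proposition \ref{model} gives
\[ \frac{c_1^2\,n}{\log^2n}=\rho^2<C(b+t)\le\frac{Cc_0\,n}{\log^4n}, \]
which is false for $c_0$ small.
\end{proof}

\begin{definition}
Let $E$ be a vector bundle of rank $N$ on $X$ and let $0<k<N$. The {\bf $k$-th Segre invariant} of $E$ is
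\[ s_k(E)=k\deg E-N\max\{\deg F\mid F\subset E,\ \rk F=k\}. \]
\end{definition}

The bundle $E$ is stable if and only if all the $s_k(E)$ are positive, and $s_k(E)=s_{N-k}(E^*)$. By the properness of the relative Quot scheme, a lower bound on $s_k$ is a Zariski open condition in families. Mukai and Sakai proved in \cite{MS} that $s_k(E)\le g\,k(N-k)$ for every $E$.

\begin{theorem}\label{main}
Let $X$ be a curve of genus $g\ge2$. There is a constant $c>0$ with the following property. Let $\pi:Y\to X$ be a covering of degree $n\ge2$ with ramification divisor of degree $b$, and assume that $b+1\le c\,n/\log^4n$. Then, for every integer $d$ and a general $L\in\Pic^d(Y)$,
\[ s_k(\pi_*L)\ge\frac{c\,k(n-k)}{\log^4n}\quad\mbox{for }0<k<n. \]
In particular, $\pi_*L$ is stable.
\end{theorem}

\begin{proof}
Take $c=c_0/3$ and $t=2c\,n/\log^4n$, and let $L$ be given by Theorem \ref{vanishing}. A subbundle $F\subset\pi_*L$ of rank $k\le n/2$ contains a stable subbundle $F'$ with $\mu(F')\ge\mu(F)$. By adjunction, $\Hom(\pi^*F',L)\ne0$. Therefore
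\[ \mu(F)<\frac{d-t}{n}=\mu(\pi_*L)-\frac{t-b/2}{n}\le\mu(\pi_*L)-\frac{c}{\log^4n}. \]
Thus $s_k(\pi_*L)\ge c\,kn/\log^4n$ for $k\le n/2$. By openness, this holds for a general line bundle of each degree.

By relative duality, $(\pi_*L)^*\cong\pi_*(K_Y\otimes\pi^*K_X^{-1}\otimes L^{-1})$, and the line bundle on the right is general when $L$ is general. Since $s_k(\pi_*L)=s_{n-k}((\pi_*L)^*)$, the case $k\ge n/2$ follows from the previous one.
\end{proof}

\begin{corollary}\label{higher}
Let $X$ and $c$ be as in Theorem \ref{main}, and let $r\ge1$ and $d$ be integers. Let $\pi:Y\to X$ be a covering of degree $n\ge2$ with ramification divisor of degree $b$, and assume that
\[ b+1\le\frac{c\,n}{\log^4(rn)}. \]
Then the direct image of a general stable bundle $V$ of rank $r$ and degree $d$ on $Y$ is stable. More precisely,
\[ s_k(\pi_*V)\ge\frac{c\,k(rn-k)}{\log^4(rn)}\quad\mbox{for }0<k<rn. \]
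\end{corollary}

\begin{proof}
As in \cite{B1}, we reduce to line bundles by means of an \'etale covering. Let $f:Y'\to Y$ be a connected \'etale covering of degree $r$. Then $\pi\circ f$ has degree $rn$ and its ramification divisor has degree $rb$. Since $rb+1\le c\,rn/\log^4(rn)$, Theorem \ref{main} applies to it. For a general $L'\in\Pic^d(Y')$, the bundle $V_0=f_*L'$ has rank $r$ and degree $d$, and $\pi_*V_0$ satisfies the required inequalities.

Every bundle $V'$ on $Y$ has $\mu(\pi_*V')=(\mu(V')-b/2)/n$. Hence the stability of $\pi_*V_0$ implies that of $V_0$. The moduli space of stable bundles of rank $r$ and degree $d$ on $Y$ is irreducible, so we conclude by openness.
\end{proof}

\begin{remark}
(1) Fix $X$, $r$ and $\varepsilon>0$. By Corollary \ref{higher}, Beauville's conjecture holds in rank $r$ for all coverings of $X$ of sufficiently large degree $n$ with $b\le n^{1-\varepsilon}$. Thus, in this range, it holds at every point of the Hurwitz space and not only on the dense open subset given by \cite{CLV1}.

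(2) The hypothesis $g\ge2$ cannot be dropped. If $\pi$ is an isogeny of elliptic curves and $\deg L=0$, then $\pi_*L$ is a direct sum of line bundles.

(3) Our argument cannot reach all coverings. To exclude a destabilizing subbundle one must take $t\ge b/2$, and $\Phi^2$ never exceeds $8gn$. So Proposition \ref{model} gives no information when $b/n$ is large.
\end{remark}

We end with a question suggested by the bound of Mukai and Sakai.

\begin{question}
Can the logarithmic factors be removed from both the hypothesis and the conclusion of Theorem \ref{main}?
\end{question}

\begin{thebibliography}{CLV2}

\bibitem[AY]{AY} H.~Araki and S.~Yamagami, {\em An inequality for Hilbert--Schmidt norm}, Comm. Math. Phys. {\bf 81} (1981), 89--96.

\bibitem[B1]{B1} A.~Beauville, {\em On the stability of the direct image of a generic vector bundle}, preprint (2000).

\bibitem[B2]{B2} A.~Beauville, {\em Vector bundles on curves and theta functions}, in: Moduli spaces and arithmetic geometry, Adv. Stud. Pure Math. {\bf 45} (2006), 145--156.

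\bibitem[BNR]{BNR} A.~Beauville, M.S.~Narasimhan and S.~Ramanan, {\em Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. {\bf 398} (1989), 169--179.

\bibitem[CG]{CG} J.~Cheeger and M.~Gromov, {\em $L_2$-cohomology and group cohomology}, Topology {\bf 25} (1986), 189--215.

\bibitem[CLV1]{CLV1} I.~Coskun, E.~Larson and I.~Vogt, {\em Generic Beauville's conjecture}, arXiv:2307.04730.

\bibitem[CLV2]{CLV2} I.~Coskun, E.~Larson and I.~Vogt, {\em Stability of natural bundles on curves}, arXiv:2602.03944.

\bibitem[EH]{EH} L.~Erd\H{o}s and D.~Hasler, {\em Wegner estimate and Anderson localization for random magnetic fields}, Comm. Math. Phys. {\bf 309} (2012), 507--542.

\bibitem[Le]{Le} M.~Ledoux, {\em The concentration of measure phenomenon}, Math. Surveys Monogr. {\bf 89}, Amer. Math. Soc., 2001.

\bibitem[MP]{MP} V.B.~Mehta and C.~Pauly, {\em Semistability of Frobenius direct images over curves}, Bull. Soc. Math. France {\bf 135} (2007), 105--117.

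\bibitem[MS]{MS} S.~Mukai and F.~Sakai, {\em Maximal subbundles of vector bundles on a curve}, Manuscripta Math. {\bf 52} (1985), 251--256.

\bibitem[Na]{Na} S.~Nakamura, {\em Lifshitz tail for 2D discrete Schr\"odinger operator with random magnetic field}, Ann. Henri Poincar\'e {\bf 1} (2000), 823--835.

\bibitem[NS]{NS} M.S.~Narasimhan and C.S.~Seshadri, {\em Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. {\bf 82} (1965), 540--567.

\bibitem[Pi]{Pi} G.~Pisier, {\em Remarques sur un r\'esultat non publi\'e de B.~Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp. 5, \'Ecole Polytechnique, Palaiseau.

\end{thebibliography}

\end{document}
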